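\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{{\downarrow}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Counting conjugacy classes without a computer]
{Counting conjugacy classes in Sylow $p$-subgroups \\ of finite Chevalley groups without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

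\begin{document}

\begin{abstract}
Let $U(q)$ be a Sylow $p$-subgroup of a finite Chevalley group in good characteristic $p$, of rank at most seven and not of type $E_7$. Goodwin, Mosch and R\"ohrle showed by a large computer calculation that the number of conjugacy classes of $U(q)$ is a polynomial in $q-1$ with non-negative integer coefficients. We prove this by hand. In the classical types the count is a sum over bilinear forms on a space of dimension at most seven, and such a form has rank at most three or a radical of dimension at most three. The exceptional types reduce to stabilizers of vectors and spinors.
\end{abstract}

\maketitle

\section{Introduction}

Higman's conjecture \cite{HI} predicts that, for fixed $n$, the number of conjugacy classes of the unitriangular group $U_n(q)$ is a polynomial in $q$. It was confirmed by computer for $n\le13$ by Vera-L\'opez and Arregi \cite{VLAR}, and for $n\le16$ by Pak and Soffer \cite{PS}. The corresponding statement for arbitrary pattern groups is false, as Halasi and P\'alfy showed \cite{HP}.

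The same question can be asked about the number $k(U(q))$ of conjugacy classes of a Sylow $p$-subgroup of any finite Chevalley group in characteristic $p$. Goodwin and R\"ohrle \cite{GR} answered it in good characteristic up to rank five. Goodwin, Mosch and R\"ohrle \cite[Thm.\ 1.1]{GMR1} then obtained the following theorem.

\begin{thm}\label{thm:main}
Fix a Dynkin type of rank at most $7$ other than $E_7$. There is a polynomial $h$ with non-negative integer coefficients such that $k(U(q))=h(q-1)$ whenever $q$ is a power of a good prime and $U$ is a maximal unipotent $\F_q$-subgroup of a split simple group of that type.
\end{thm}

They later used coadjoint orbits to reach all types of rank at most $8$ except $E_8$ \cite{GMR2}. The irreducible characters in types $F_4$, $D_6$ and $E_6$ are parameterized in \cite{GLMP,LMP}, again with machine help. As far as we know, every earlier proof of Theorem \ref{thm:main} depends on running a program that lists families of orbits. Estimated as in \cite{GMR2} by the sum of the coefficients, there are about $240{,}000$ families in type $B_7$.

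The proof given here uses no computer and none of the results of these calculations. In types $B_n$, $C_n$ and $D_n$ we write $k(U(q))$ as a sum over bilinear forms on $\F_q^n$. Since $n\le7$, either the rank of a form or the dimension of its radical is at most three. A small radical can be eliminated, which leaves a pattern group acting on nondegenerate forms. We sum over all of these forms at once. This allows changes of basis, so that the dimension can be lowered while keeping a pattern group. Some case analysis remains, and it is written out in full. We do not tabulate the polynomials, and we do not treat the further cases of \cite{GMR2}.

Several of the tools are known. Lemma \ref{lem:count} is a Lie algebra version of Clifford theory and of the Stone--von Neumann theorem. The sum over antichains \eqref{e:anti} is the recursion of Pak and Soffer \cite[\S4]{PS}, who also use changes of basis inside an antichain. Proposition \ref{prop:six} is contained in their computer results. Rook placements as normal forms go back at least to Andr\'e \cite{AN}, and monomial normal forms for bilinear forms are classical; see \cite{PA} for a general version.

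Section \ref{sec:theor} collects the counting lemmas, and Section \ref{sec:pattern} deals with pattern algebras and type $A$. Nondegenerate forms are treated in Section \ref{sec:forms}. Section \ref{sec:class} completes the classical types and Section \ref{sec:exc} the exceptional ones.

\section{Theoretical background}\label{sec:theor}

Put $v=q-1$. A quantity is \emph{positive} if it is given by a single polynomial in $\N[v]$ for all $q$ under consideration. Outside type $A$ the prime $p$ is odd. Lie algebras are nilpotent, over $\F_q$, and $\fu_n$ is the algebra of strictly upper triangular matrices. We write $\h_f$ for a stabilizer and $[\h:\h_f]=|\h|/|\h_f|$.

A \emph{weight function} on $\s$ is a function $N$ on commuting pairs, and we pull such functions back along homomorphisms. Set
\[
\kappa(\s,N)=\frac1{|\s|}\sum_{[x,y]=0}N(x,y),\qquad \kappa(\s)=\kappa(\s,1).
\]
We call $\s$ positive if $\kappa(\s)$ is. Fix a nontrivial additive character $\psi$ of $\F_q$. For a $2$-cocycle $c$ we write $\kappa(\s,c)$ for $\kappa(\s,\psi\circ c)$. This is unchanged if $c$ is rescaled or altered by a coboundary. If $\hat\s$ is the central extension of $\s$ by $\F_q$ defined by $c$, then orthogonality of characters gives
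\begin{equation}\label{e:central}
\kappa(\hat\s,N)=\sum_{\lambda\in\F_q}\kappa\bigl(\s,N\cdot\psi(\lambda c)\bigr).
\end{equation}
For example, a Heisenberg algebra of dimension $2m+1$ has $\kappa=q^{2m}+v$.

\begin{lem}\label{lem:lie}
Let $\fu$ be the Lie algebra of $U$ over $\F_q$. Then $k(U(q))=\kappa(\fu)$.
\end{lem}

\begin{proof}
We need a bijection $U(q)\to\fu$ that matches commuting pairs. The isogeny type of the ambient group $G$ does not affect $U$. In type $A$ use $g\mapsto g-1$, and in types $B$, $C$, $D$ use the Cayley transform. In the exceptional types there is a $G$-equivariant isomorphism $\phi$ over $\F_q$ from the unipotent to the nilpotent variety, which maps $U$ onto its Lie algebra. Moreover, centralizers of elements of $G$ and of its Lie algebra are smooth. See \cite[I.5, III.3.12]{SS} and \cite[Cor.\ 2.2]{GO}. As $C_G(g)=C_G(\phi(g))$, the element $g$ fixes $\phi(g')$ if and only if $[\phi(g),\phi(g')]=0$.
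\end{proof}

\begin{lem}\label{lem:count}
Let $N$ be a weight function on $\h$.
\begin{enumerate}
\item[(a)] For an $\h$-module $\fa$, viewed as an abelian Lie algebra,
\[
\kappa(\h\ltimes\fa,N)=\frac1{|\h|}\sum_{[x,y]=0}N(x,y)\,|(\fa^*)^{x,y}|=\sum_{f\in\fa^*}\frac{\kappa(\h_f,N)}{[\h:\h_f]}.
\]
\item[(b)] Let $\h$ act on a Lie algebra $X\oplus Z$, preserving both summands, where $Z$ is central and $[X,X]\subseteq Z$. With $\omega_f=f([\cdot,\cdot])$,
\[
\kappa\bigl(\h\ltimes(X\oplus Z)\bigr)=\sum_{f\in Z^*}\frac{\kappa(\h_f\ltimes X,\omega_f)}{[\h:\h_f]}.
\]
\item[(c)] Let $p$ be odd, and let $\omega$ be an invariant alternating form with radical $R$ on an $\h$-module $X$. Extend each $\mu\in R^*$ to $X$. Then
\[
\kappa(\h\ltimes X,\omega)=\sum_{\mu\in R^*}\frac{\kappa(\h_\mu,c_\mu)}{[\h:\h_\mu]},\qquad c_\mu(x,y)=\pm\omega^{-1}(\mu x,\mu y),
\]
where $\omega^{-1}$ is the dual form on $(X/R)^*$. The same holds with an extra factor $N$.
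\end{enumerate}
In particular, if each $c_\mu$ is a coboundary on $\h_\mu$, then $\kappa(\h\ltimes X,\omega)=\kappa(\h\ltimes R)$. This is always so when $\dim\h\le1$.
\end{lem}

\begin{proof}
(a) The elements $(x,a)$ and $(y,b)$ commute if and only if $[x,y]=0$ and $xb=ya$. The second equation has $|\fa|\,|(\fa^*)^{x,y}|$ solutions.

(b) Express the vanishing of the $Z$-component of a commutator as an average over $f\in Z^*$. Summing over the $Z$-components of the two elements forces $x,y\in\h_f$.

(c) Write the condition $xb=ya$ as the average of $\psi(f(xb-ya))$ over $f\in X^*$. The sum of $\psi(\omega(a,b)+f(xb-ya))$ over $a,b$ is zero unless $fx$ and $fy$ vanish on $R$. In that case it is $|X||R|\psi(\pm\omega^{-1}(fx,fy))$. Adding $\omega(u,\cdot)$ to $f$ changes the argument of $\psi$ by multiples of $f([x,y]u)$ and $\omega([x,y]u,u)$. So for commuting $x,y$ the value depends only on $f|_R$.
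\end{proof}

When we use these formulas, the summands are constant on the orbits of a group $H$ with Lie algebra $\h$, and $|Hf|=[\h:\h_f]$. So we may sum over orbit representatives. For vectors and matrices under an algebra group, the stabilizer is $1+\h_f$. For forms, and for vectors under an isometry group, the Cayley transform matches the two stabilizers. For spinors the orbit sizes will be explicit.

A \emph{cell} is an $H$-stable set of size $q^bm(q)$, where $m$ is positive and $m(0)\ne0$. Suppose that on a cell the index is a constant $q^c$, and that $\kappa(\h_f)$ is constant and positive. Then the cell contributes a positive amount. Indeed $q^c$ divides $q^bm(q)$, and taking $q$ to be a large prime shows that $b\ge c$.

By Gaussian elimination, a symmetric or alternating form is $U_n(q)$-conjugate to a unique form with monomial matrix. The forms with a given shape of this matrix make up a cell of size $v^aq^b$, which we call a \emph{monomial cell}.

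\begin{lem}\label{lem:two}
Let $\h=\la x,y\ra$ be abelian of dimension at most $2$, let $\fa$ be an $\h$-module, and put $V=\fa^*$. Suppose that the dimensions of $V^x$, $V^y$, $V^{x+ty}$ and $V^\h$ depend neither on $q$ nor on $t\ne0$. Then $\h\ltimes\fa$ is positive.
\end{lem}

\begin{proof}
Let $n=\dim V$, $k=\dim V^\h$ and $a_\ell=\dim V^\ell$ for a line $\ell\subseteq\h$. We may assume that $n\ge2$, so $k\ge1$. For $\dim\h=1$ and $\dim\h=2$ respectively, Lemma \ref{lem:count}(a) gives
\[
q^{n-1}+(q^2-1)q^{k-1},\qquad q^{n-2}+(q^2-1)\Bigl(\sum_\ell q^{a_\ell-2}+vq^{k-1}\Bigr).
\]
These are positive unless some $a_\ell=1$. In that case $\ell$ acts as a single Jordan block, and $\h$ acts by polynomials in it. Hence exactly $q$ lines have $a_\ell=1$, and together they contribute $1$ to the sum.
\end{proof}

The hypothesis holds if $\fa$ is a direct sum of multiplicity-free modules for a torus, the weights of $x,y$ are independent, and the structure constants that vanish are the same for all $p$. The matrices involved are then supported on disjoint paths, so their ranks are determined combinatorially.

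\section{Pattern algebras}\label{sec:pattern}

Let $P$ be a poset whose vertices index a basis $e_i$ of a space $W$. Its \emph{pattern algebra} $\p$ is spanned by the matrix units $e_{ij}$ with $i<_Pj$, and similarly $\q$ belongs to $Q$. Transposition replaces $P$ by its opposite. We write $\dn j$ for the set of vertices strictly below $j$, and we do not distinguish a down-set from its span. A \emph{near-chain} is a poset that becomes a chain after removing at most one vertex.

Let $D$ be a down-set. Each orbit of $1+\p$ on $D^*$ contains exactly one covector whose support is an antichain. Put $\varphi_A=\sum_{a\in A}e_a^*$. If $N$ is invariant under $1+\p$ and the diagonal matrices, then
\begin{equation}\label{e:anti}
\kappa(\p\ltimes D,N)=\sum_{A}v^{|A|}\kappa(\p_{\varphi_A},N),\qquad
\p_{\varphi_A}=\Bigl\{x:\sum_{a\in A}x_{aj}=0\text{ for }j\in D\Bigr\},
\end{equation}
where $A$ runs over the antichains in $D$.

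\begin{lem}\label{lem:basis}
Let $\varphi=\varphi_A$.
\begin{enumerate}
\item[(a)] If no vertex of $D$ lies above two elements of $A$, then $\p_\varphi$ is a pattern algebra. If $P$ is a chain, its poset is a near-chain.
\item[(b)] If $|P|\le4$, then $\p_\varphi$ is a pattern algebra after a change of basis in $\la A\ra$.
\item[(c)] Suppose that $D=P$, that $A\ne\varnothing$, and that $P$ is a near-chain or $|P|\le3$. Then the basis can be chosen so that $\p_\varphi$ is a pattern algebra and $\varphi$ is a coordinate function.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. In general, each vertex outside $A$ determines a subspace of $\la A\ra$. For a vertex $k$ above some element of $A$, it is the set of allowed $A$-parts of column $k$. This is $\la A\cap\dn k\ra$, intersected with $\ker\varphi$ if $k\in D$. For a vertex below some element of $A$, it is the annihilator of the allowed $A$-parts of its row, which is a coordinate subspace. In any basis adapted to all these subspaces, $\p_\varphi$ is spanned by matrix units. Two subspaces always have an adapted basis, and this gives (b).

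In (c), the case $|A|=1$ is clear, and if $|A|=3$ then $\p=0$. Otherwise $A=\{a,a'\}$ with $\dn a'\subseteq\dn a$, and we take the basis $e_a-e_{a'},e_{a'}$.
\end{proof}

\begin{prop}\label{prop:six}
Pattern algebras on at most six vertices are positive. So is $\fu_n$ for $n\le8$.
\end{prop}

\begin{proof}
Let $m$ be a maximal vertex and $Q=P\setminus\{m\}$, so that $\p=\q\ltimes\dn m$. By \eqref{e:anti} and induction, we are done if all the stabilizers are pattern algebras. By the previous proof this can fail only when $A=\{a_1,a_2\}$ and the three other vertices of $Q$ determine three distinct lines in $\la A\ra$.

In that case one of them, $k$, satisfies $a_1,a_2<k<m$. The other two, $g_1$ and $g_2$, determine the two coordinate lines. Suppose that one of these, say $g_1$, lies above $a_1$. Then $g_1\not<m$, the vertex $g_1$ is maximal, and $\dn g_1$ is $\{a_1\}$ or $\{g_2<a_1\}$. We use $g_1$ in place of $m$ and apply Lemma \ref{lem:basis}(a). If both $g_i$ lie below $A$, then $g_1$ is minimal and the vertices above it form a chain, so we transpose and do the same.

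For $\fu_n$, one application of \eqref{e:anti} gives a chain on $n-1$ vertices with one row deleted. This poset again has a maximal vertex whose down-set is a chain. After two steps at most six vertices remain.
\end{proof}

This proves Theorem \ref{thm:main} in type $A$. Next let $R=\{1,\dots,r\}$ and $W=\{1,\dots,w\}$ be chains, and let $0\le d_1\le\dots\le d_r\le w$. Consider
\[
\fe=(\fu_R\times\fu_W)\ltimes M,\qquad M=\la e_{ij}:i\in R,\ j\in W,\ j>d_i\ra.
\]
Let $N$ be a $U_W$-invariant weight function on $\fu_W$. Row and column operations reduce an element of $M^*$ to a unique rook placement with nonzero entries. Its shape is a partial injection $\pi:R\to W$ with $\pi(i)>d_i$, and rescaling $R$ makes the entries $1$. Hence
\begin{equation}\label{e:rook}
\kappa(\fe,N)=\sum_\pi v^{|\pi|}\kappa(\s_\pi,N).
\end{equation}
The stabilizer $\s=\s_\pi$ consists of the pairs $(y,x)\in\fu_R\times\fu_W$ with the following properties.
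\begin{itemize}
\item We have $x\in\p$, where $P$ is obtained from the chain $W$ by deleting the relations $j<\pi(l)$ for which $j>d_l$ and $j\ne\pi(i)$ for all $i<l$.
\item For $i<l$, the entry $y_{il}$ is free if $\pi(i)$ is undefined or $\pi(i)\le d_l$. Let $J$ be the set of these pairs $(i,l)$.
\item For the other pairs, $y_{il}=x_{\pi(i)\pi(l)}$. This is read as $0$ if $\pi(l)$ is undefined or smaller than $\pi(i)$.
\end{itemize}
So $\s$ is an extension of $\p$ by the pattern algebra $\fj$ of $J$. The image of $\s$ in $\fu_R$ is a pattern algebra $\p_R$. Let $O$ be the set of entries of $x$ that occur in $y$. The remaining entries span an ideal of $\p$.

\begin{lem}\label{lem:three}
Let $r\le3$. Then $\kappa(\s,N)$ is an $\N[v]$-linear combination of numbers $\kappa(\p',N)$, where $P'$ is $P$ with at most one covering relation deleted, apart from one possible extra term. The extra term is
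\begin{equation}\label{e:extra}
\sum_{\lambda\ne0}\kappa\bigl(\p,N\cdot\psi(\lambda\,x_{ab}\wedge x_{bc})\bigr),\qquad(a,b,c)=(\pi(1),\pi(2),\pi(3)),
\end{equation}
and it occurs only if $d_2<a<d_3<b<c$. If $r\le1$, then $\s=\p$.
\end{lem}

\begin{proof}
If $r\le2$ or $(1,3)\notin J$, then $\dim\fj\le1$ and $\s\cong\p\times\fj$. If $\fj=\fu_3$, then again $\s\cong\p\times\fj$.

Suppose that $J$ consists of $(1,3)$ and one other pair. The remaining entry of $y$ is $0$ or the coordinate $\chi$ of a covering relation of $P$. In the first case $\s\cong\p\times\fj$. In the second, Lemma \ref{lem:count}(a) gives $q\kappa(\p,N)+v\kappa(\ker\chi,N)$.

Finally, if $J=\{(1,3)\}$, then $\s$ is the central extension of $\p$ by $y_{12}\wedge y_{23}$, and we use \eqref{e:central}. This cocycle is zero unless $d_2<a\le d_3<b<c$. If $a=d_3$, then $b$ is the only vertex between $a$ and $c$ in $P$, so the cocycle is the coboundary of $x_{ac}$.
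\end{proof}

\section{Nondegenerate forms}\label{sec:forms}

Let $P$ be a poset on a basis of $W$, and let $w=\dim W$. Define
\[
F^\pm(P)=\sum_B\frac{\kappa(\p_B)}{[\p:\p_B]},\qquad F(P,X)=\sum_\omega\frac{\kappa(\p_\omega\ltimes X,\omega)}{[\p:\p_\omega]}.
\]
Here $B$ runs over the nondegenerate symmetric ($+$) or alternating ($-$) forms on $W$. In the second sum $X$ is a down-set, and $\omega$ runs over the nondegenerate alternating forms.

Equivalently $F^\pm(P)=\kappa(\p,N^\pm)$, where $N^\pm(x,y)$ is the number of forms killed by $x$ and $y$. So $F^\pm$ is invariant under change of basis. It is also invariant under transposition, by $B\mapsto B^{-1}$. Likewise $F(P,X)=\kappa(\p\ltimes X,N^\infty)$, where $N^\infty((x,a),(y,b))$ is the sum of $\psi(\omega(a,b))$ over the forms $\omega$ killed by $x$ and $y$.

\begin{prop}\label{prop:forms}
\begin{enumerate}
\item[(a)] $F^+(P)$ is positive if $w\le5$, if $P$ is a near-chain with $w=6$, or if $P$ is a chain with $w=7$.
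\item[(b)] $F^-(P)$ and $F(P,X)$ are positive if $w=4$.
\item[(c)] For $w=6$, $F^-(P)$ is positive if $P$ is a near-chain, and $F(P,X)$ is positive if $P$ is a chain.
\end{enumerate}
\end{prop}

We first describe one step of the induction. Choose a minimal vertex $e$ and put $Q=P\setminus\{e\}$. Let $Y$ be the down-set of vertices of $Q$ that are not above $e$. As in \eqref{e:anti}, we may assume that $B(e,\cdot)=\varphi=\varphi_A$ for a nonempty antichain $A$. The \emph{contribution of $A$} is $v^{|A|}\sum_B\kappa(\p_B)/[\p_\varphi:\p_B]$, summed over these forms.

\emph{The anisotropic step.} Suppose that $e\in A$, so $B$ is symmetric. Then $B$ is determined by its restriction to $\ker\varphi\cong W/\la e\ra$. Also $\p_\varphi$ projects isomorphically onto the stabilizer in $\q$ of $\varphi|_Y$. By Lemma \ref{lem:basis}, the contribution is $v^{|A|}F^+(P')$ with $|P'|=w-1$, provided that $w\le5$, or $Q$ is a chain, or $e$ is the least vertex. In the last two cases $P'$ is a near-chain or $Q$, respectively.

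\emph{The isotropic step.} Suppose that $e\notin A$. Put $W''=\la Q\ra\cap\ker\varphi$ and $Y''=Y\cap W''$, and choose $\bar e\in\la Q\ra$ with $\varphi(\bar e)=1$. The form $B$ is given by
\begin{itemize}
\item a nondegenerate form $B''$ on $W''$,
\item the vector $u\in W''$ with $B(\bar e,\cdot)=B''(u,\cdot)$ on $W''$, and
\item in the symmetric case, the scalar $B(\bar e,\bar e)$.
\end{itemize}
Let $\p''$ be the image of $\q_\varphi$ acting on $W''$. The kernel of this action is $\{z\otimes\varphi:z\in C\}$, where $C$ is the set of common lower bounds of $A$ in $Q$. When Lemma \ref{lem:basis}(c) applies to $Q$, we take $\bar e$ to be the basis vector dual to $\varphi$. Then $\q_\varphi=\p''\ltimes C$, and $\p''$ is the pattern algebra of a poset $P''$.

An element of $\p_\varphi$ is a triple $(x,z,\eta)$. Here $x\in\p''$, the vector $z$ is the $W''$-part of the image of $\bar e$, and the row $\eta\in\la Q\ra^*$ of $e$ vanishes on $Y$. The triple kills $B$ if and only if
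\begin{equation}\label{e:step}
x\in\p''_{B''},\qquad\eta|_{W''}=\mp B''(z-xu,\cdot),\qquad\eta(\bar e)=-B''(u,z),
\end{equation}
where the last condition is present only in the symmetric case.

\begin{lem}\label{lem:near}
Let $P$ be a near-chain with $w\le6$, or a chain. Then $F^\pm(P)$ is an $\N[v]$-linear combination of terms of the following kinds:
\begin{itemize}
\item $F^\pm(P')$ with $|P'|=w-2$, where $P'$ is a near-chain if $P$ is a chain;
\item in the symmetric case, $F^+(P')$ with $P'$ a near-chain on $w-1$ vertices;
\item in the alternating case, $F(P',X)$ with $|P'|=w-2$.
\end{itemize}
\end{lem}

\begin{proof}
A near-chain has a least vertex, a greatest vertex, or an isolated vertex whose complement is a chain. After transposing, take $e$ to be least or isolated. The anisotropic step was dealt with above.

If $e$ is least, then $Y=0$, and the row of $e$ can be used to make $u$ and $B(\bar e,\bar e)$ zero. In the symmetric case \eqref{e:step} gives $\p_B\cong\p''_{B''}\ltimes C$. In the alternating case $\eta(\bar e)$ is free, and we get the central extension of this algebra by $2B''|_C$. So the contribution of $A$ is $v^{|A|}\kappa(\p''\ltimes C,N^\pm)$, plus $v^{|A|+1}F(P'',C)$ in the alternating case. Now apply \eqref{e:anti} and Lemma \ref{lem:basis}.

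If $e$ is isolated, then $\eta=0$ and $P''$ is a chain. Then \eqref{e:step} says that $z=xu\in C$. So $\p_B$ is the stabilizer in $\p''_{B''}$ of $u+C$. The contribution is $v\,\kappa(\p''\ltimes(W''/C)^*,N^\pm)$, times $q$ in the symmetric case. Apply the transpose of \eqref{e:anti}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}(a)]
We use induction on $w$. By Lemma \ref{lem:near} we may assume that $w\le5$ and that $P$ has no chain of four vertices. If $w\le4$, let $e$ be any minimal vertex.

Let $w=5$. If the chains of three vertices have two different bottoms and two different tops, then $P$ is the poset $P_0$ given by $\{e,e'\}<m<\{k,k'\}$. Otherwise, after transposing, we can choose $e$ so that $Q$ has no chain of three vertices.

Only the isotropic step needs attention. Suppose first that $P\ne P_0$. Then $\p''_{B''}=0$, because $\mathfrak{so}_1$ and $\mathfrak{so}_2$ have no nonzero nilpotent elements, and those of $\mathfrak{so}_3$ have nonzero square. Put $K=C\cap Y''^\perp$. By \eqref{e:step}, the algebra $\p_B$ is abelian. It is isomorphic to $K$ if $Y=Y''$. Otherwise we choose $\bar e\in Y$, and it is isomorphic to $K\cap u^\perp$. The conditions $u\perp K$ and $u\not\perp K$ define sets of sizes $q^i$ and $q^i(q^{\dim K}-1)$ for some $i$. It therefore suffices to divide the forms $B''$ into cells on which $\dim K$ is constant.

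If one of $C,Y''$ contains the other, take the monomial cells for a $\p''$-stable flag through both. Otherwise $\dim K$ takes two values, and the two sets of forms have the following sizes.
\[
\begin{array}{c|c|c}
\dim W''&\{\dim C,\dim Y''\}&\text{sizes}\\\hline
2&\{1\}&v^2,\quad v(v^2+v+1)\\
3&\{1,2\}&q^2v^2,\quad q^3v^2(q+1)\\
3&\{1\}\text{ or }\{2\}&q^2v^2(q+1),\quad q^4v^2
\end{array}
\]
In a suitable basis, the first size counts the nondegenerate symmetric matrices with $B_{12}=0$, with $B_{12}=B_{13}=0$, and with $B_{12}=0$, respectively. The case $\{2\}$ follows by inverting the matrix. The totals are $q^2v$ in dimension two and $q^2v^2(q^2+q+1)$ in dimension three. All these sets are cells.

For $P=P_0$ the same argument applies unless $A\subseteq\{k,k'\}$. In that case $\p''=\fu_3$ and $Y=\la e'\ra\subset C=\la e',m\ra$. The only new feature is that $\p''_{B''}\ne0$ on the antidiagonal monomial cell. There $Y^\perp=C$, so $\p_B\cong\p''_{B''}\ltimes C$ is a Heisenberg algebra for every $u$.
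\end{proof}

For the alternating case we need a remark on Lemma \ref{lem:count}(c). Let $X\subseteq W$ be a $\p_\omega$-submodule, with radical $R=X\cap X^\perp$. Write $\mu\in R^*$ as $\omega(t,\cdot)$ with $t\in W$. If $x,y\in\p_\omega$ fix $\mu$, then $xt,yt\in X+X^\perp$, and $\pm c_\mu(x,y)$ is the pairing of their components in $X/R$. Adding the pairing of their components in $X^\perp/R$ gives the coboundary $\omega(xt,yt)=\frac12\omega([x,y]t,t)$. Hence
\begin{equation}\label{e:untwist}
\kappa(\p_\omega\ltimes X,\omega)=\kappa(\p_\omega\ltimes R)\qquad\text{if $R$ is $0$, $X$ or $X^\perp$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:forms}(b)]
We show that, for any minimal $e$, the contribution of each $A$ is positive. Lemma \ref{lem:basis}(c) applies, and $W''$ is a symplectic plane. By \eqref{e:step}, the algebra $\p_\omega$ is
\[
\{(x,z)\in\p''\ltimes C:z-xu\in Y''^\perp\},
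\]
extended by the central element $e\otimes\varphi$ if $Y=Y''$.

If $\p''W''\subseteq C$, then replacing $\bar e$ by $\bar e-u$ shows that its isomorphism type is the same for all $vq^2$ forms. It is abelian, a Heisenberg algebra times an abelian algebra, or $\fu(C_2)$, and so it is positive. Otherwise $C=0$ and $\p''=\la x\ra$. Then $\p_\omega$ is abelian, and its dimension is constant on the two cells $xu=0$ and $xu\ne0$. This proves the claim.

Let $\{e,e'\}$ be a down-set with $e$ minimal. Then $\omega(e,e')\ne0$ if and only if $e'\in A$. So $F^-(P)=F_0(P)+F_1(P)$, where $F_0$ is the sum over the forms with $\omega(e,e')=0$, and both summands are positive.

By \eqref{e:untwist}, $F(P,X)$ equals $F^-(P)$ if $\dim X$ is $0$ or $4$, and $qF^-(P)$ if $\dim X$ is odd. If $X=\{e,e'\}$, then \eqref{e:untwist} and \eqref{e:anti} give
\[
F(P,X)=F_1(P)+q^2F_0(P)\quad\text{or}\quad F_1(P)+qF_0(P)+vF_0(P').
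\]
The second formula applies when $e<e'$, and $P'$ is $P$ with this relation deleted.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}(c)]
The first statement follows from (b) and Lemma \ref{lem:near}. For the second, we may take $\omega$ monomial, given by a matching of six points into three arcs. The span $L$ of the left endpoints is stable under $\g=\p_\omega$, and it contains $R=X\cap X^\perp$. We have $\g=\fn\ltimes\fa$, where $\fn$ is the pattern algebra of the nesting order on the arcs. The abelian ideal $\fa$ kills $L$ and is multiplicity-free.

If $\dim\fn\le2$, then $\g$ and $\g\ltimes R$ are positive by Lemma \ref{lem:two}. Otherwise $\g=\fu(C_3)$, and the stabilizers of elements of $R^*$ are $\g$ or algebras $\fn'\ltimes\fa$ with $\dim\fn'\le2$. The algebra $\fu(C_3)$ is positive by the argument for type $C$ in Section \ref{sec:class}, which uses only symmetric forms. So $\g\ltimes R$ is positive in all cases.

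By \eqref{e:untwist}, it remains to treat $\dim X=3$ and $\dim R=1$. Then one arc $b$ lies in $\{1,2,3\}$, and one arc $c$ lies in $\{4,5,6\}$. Unless the third arc encloses $b$, the components $xt$ in $X/R$ lie in a line, and similarly for $c$ and $X^\perp/R$. So $c_\mu$ is a coboundary except for the matching $(16)(23)(45)$.

For that matching, $\g$ is a central extension of $(\fu_2\ltimes\F_q^2)\times(\fu_2\ltimes\F_q^2)$ by $\omega_b+\omega_c$, the sum of the symplectic forms on the two planes. The cocycle $c_\mu$ is a multiple of $\omega_b$. Each factor gives $q^2+v$ when untwisted, and $q$ when twisted by its form. By \eqref{e:central}, $\kappa(\g,c_\mu)=(q-2)q^2+2q(q^2+v)=q^3+2qv$ for $\mu\ne0$.
\end{proof}

\section{The classical types}\label{sec:class}

Let $V=\F_q^n$ with $n\le7$. In types $C_n$, $D_n$ and $B_n$ respectively, $\fu$ is
\[
\fu_n\ltimes S^2V,\qquad\fu_n\ltimes\Lambda^2V,\qquad\fu_n\ltimes(V\oplus\Lambda^2V).
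\]
Lemma \ref{lem:count}(a),(b) expresses $\kappa(\fu)$ as a sum over symmetric or alternating forms on $V$. The radical of a form is $U_n(q)$-conjugate to a unique coordinate subspace $R$. Let $W$ be the set of the other basis vectors. The stabilizer of $R$ in $\fu_n$ is the algebra $\fe$ of Section \ref{sec:pattern}, where $d_i$ is the number of elements of $W$ preceding the $i$th element of $R$. Therefore
\[
\kappa(\fu)=\sum_R\kappa(\fe,N),
\]
with $N=N^+$ in type $C$ and $N=N^-$ in type $D$.

In type $B$ we regard $V$ as a further column, indexed by a last vertex $\infty$. The formula then holds with $W\cup\{\infty\}$ in place of the chain $W$, and with $N=N^\infty$. This function is invariant under the full unitriangular group, since $\omega(a-xt,b-yt)=\omega(a,b)$ when $(x,a)$ and $(y,b)$ commute and $x,y$ kill $\omega$. We view a poset on $W\cup\{\infty\}$ as a pair $(P,X)$, with $X=\dn\infty$.

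We show that each $\kappa(\fe,N)$ is positive. Put $r=|R|$ and $w=|W|$, so $r+w\le7$. The case $w=0$ is Proposition \ref{prop:six}.

\subsection*{Forms of rank at least four}
Here $r\le3$, and we apply \eqref{e:rook} and Lemma \ref{lem:three}. If $w=7$, then $P$ is a chain. If $w=6$, then $P$ is a near-chain, and in type $B$ either $P$ is a chain or $X=W$. So Proposition \ref{prop:forms} covers all terms except \eqref{e:extra}. That term requires $r=3$ and $w=4$. Fix $\lambda\ne0$.

\emph{Case 1: $c\ne\infty$.} Then $P$ is the diamond $1<\{2,3\}<4$, and the cocycle is $x_{13}\wedge x_{34}$. In type $B$ we have $X=W$, which Lemma \ref{lem:count}(c) removes. Take $e=1$ in Section \ref{sec:forms}.

For symmetric forms the cocycle vanishes on $\p_B$ unless $A=\{4\}$. In that case $\p_B\cong\la e_2,e_3\ra$, and the cocycle is nonzero exactly when $B_{23}\ne0$. These are the two cells in the first row of the table above.

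For alternating forms, \eqref{e:step} shows that the cocycle is zero if $A=\{2\}$ or $\{3\}$, and a coboundary if $A=\{4\}$. If $A=\{2,3\}$, it is a nondegenerate form on the abelian plane $\p_\omega$, so the twisted count is $1$. All contributions are positive.

\emph{Case 2: $c=\infty$.} Put $\chi=\lambda x_{ab}$, and let $\zeta$ be the $b$th coordinate on $X$. The cocycle on $\p_\omega\ltimes X$ is $\omega+\chi\wedge\zeta$. Suppose that $\zeta=\omega(z,\cdot)|_X$ for some $z\in X$ killed by $\p_\omega$. Then the automorphism
\begin{equation}\label{e:auto}
(x,t)\mapsto(x,t+\chi(x)z)
\end{equation}
pulls $\omega$ back to this cocycle, so the extra twist has no effect. If $d_3=3$, then $b=4$ and $X=W$, and such a $z$ always exists.

Otherwise $d_3=2$, $a=1$ and $X=\{1,2,b\}$. The vertex $1$ is least, and $2$ and $b$ are incomparable. Define $F_0$ and $F_1$ with respect to $\{1,2\}$.

If $\omega(e_1,e_2)\ne0$, then the radical of $X$ is a central line on which $\zeta\ne0$. Summing over this line forces $\chi(x)=\chi(y)=0$. By \eqref{e:untwist}, these forms contribute $q^{-1}\cdot qF_1(P')$, where $P'$ is $P$ with the relation $1<b$ deleted.

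If $\omega(e_1,e_2)=0$ and $\omega(e_1,e_b)\ne0$, take $z\in\la e_1\ra$. If both values vanish, then $e_1$ spans the radical of $X$, and we take $z\in\la e_2\ra$. Now \eqref{e:auto} fails to be a homomorphism by a multiple of $(x_{12}\wedge x_{1b})e_1$. By \eqref{e:step}, $x_{12}\wedge x_{1b}$ is a multiple of the coboundary $\omega(x\bar e,y\bar e)$ on $\p_\omega$. So the failure is corrected by adding a term $\tau(x)e_1$ with $\tau$ linear, and this does not affect the cocycle. Thus the forms with $\omega(e_1,e_2)=0$ contribute $qF_0(P)$.

\subsection*{Symmetric forms of rank one, two or three}
By \eqref{e:rook} we must consider $\sum_B\kappa(\s_B)/[\p:\p_B]$, where $\s_B$ is the preimage of $\p_B$ in $\s$. If $\p_B=0$, then $\s_B=\fj$ is positive by Proposition \ref{prop:six}. Unless $P$ is a chain of three vertices, this holds for all $B$. The number of forms is $v$, $q^2v$ or $q^2v^2(q^2+q+1)$, and it stays positive after division by $|\p|$.

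For a chain of three vertices there are $v^3+2v^2$ orbits with $\p_B=0$. On the other $v^2$ orbits, $\p_B$ is spanned by a regular nilpotent element, so $\s_B=\la\tilde x\ra\ltimes\fj$ and $r\le4$. If $|O|\le1$, then $\s_B$ is $\p_R$ or $\fj\times\F_q$.

Otherwise $\pi$ maps some $i<l<m$ to $1,2,3$, and $J$ contains neither $(i,l)$ nor $(l,m)$. Let $o$ be the fourth vertex of $R$, if there is one. If $\fj$ has entries in both the row and the column of $o$, then $\fj=\la e_{io},e_{om},e_{im}\ra$, and it commutes with $\tilde x$. If not, then $\fj$ is abelian, and $\tilde x$ acts on the row or column of $o$ as a single Jordan block. Lemma \ref{lem:two} applies.

\subsection*{Alternating forms of rank two}
Let $W=\{w_1<w_2\}$, and fix one of the $v$ forms $\omega$. It is killed by the whole of the pattern algebra $\fe=(\fu_R\times\fu_W)\ltimes M$. In type $D$ we need $\kappa(\fe)$. In type $B$ we need $\kappa(\fe\ltimes V,\omega)$, to which we apply Lemma \ref{lem:count}(c). The term $\mu=0$ is $\kappa(\fe)$. Any other $\mu$ is conjugate to a multiple of $e_j^*$ for some $j\in R$. The stabilizer is obtained by deleting the relations from $j$ to the rest of $R$. The cocycle is a multiple of $x_{jw_1}\wedge x_{jw_2}$, and it is zero unless $j$ precedes $w_1$.

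In the untwisted cases, $w_2$ is maximal, and $\dn w_2$ consists of a chain together with at most two vertices that are maximal in $\dn w_2$. Lemma \ref{lem:basis}(a) then reduces us to Proposition \ref{prop:six}.

In the twisted case, rename $j,w_1,w_2$ as $1,2,3$. The stabilizer is the algebra $\fe$ built from the chains $R\setminus\{j\}$ and $\{1,2,3\}$, and the cocycle is $x_{12}\wedge x_{13}$. We apply \eqref{e:rook}, now with $r\le4$. There are three possibilities.

(i) \emph{$P$ lacks $1<2$ or $1<3$.} Then the cocycle is zero, $\p$ is abelian, and $\s$ is the product of $\p_R$ with an abelian algebra.

(ii) \emph{$P$ contains both relations, but $O$ does not.} If $x_{13}\notin O$, put $z=e_{13}$ and $\chi=x_{12}$. Otherwise $P$ lacks $2<3$, and we put $z=e_{12}$ and $\chi=x_{13}$. Then $z$ is central in $\s$, and summing over it shows that the twisted count is $\kappa(\ker\chi)/q$. Here $\ker\chi$ is the product of a pattern algebra on at most four vertices with an abelian algebra containing $z$.

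(iii) \emph{$O$ contains both entries.} Then $\s\cong\p_R$, with cocycle $y_{il}\wedge y_{im}$, where $\pi$ maps $i,l,m$ to $1,2,3$. Let $o$ be the fourth vertex, if there is one. If $o$ precedes $i$, remove the row of $o$ by Lemma \ref{lem:count}(a). Otherwise $i$ is minimal, and we remove its row by Lemma \ref{lem:count}(c). The radical is then $0$ or $\la e_{io}\ra$, and $c_\mu$ is a multiple of $y_{lo}\wedge y_{mo}$. Either way we obtain an $\N[v]$-linear combination of twisted counts for subalgebras of $\fu_3$. Each of these is $1$, $q$, $q^2$ or $q^2+v$, independently of $p$.

This proves Theorem \ref{thm:main} in types $B$, $C$ and $D$.

\section{The exceptional types}\label{sec:exc}

From now on $p\ge5$. A \emph{root subalgebra} is a subalgebra spanned by root vectors. Suppose that $\s=\h\ltimes(X\oplus\la\theta\ra)$, with $\theta$ central and $[X,X]\subseteq\la\theta\ra$. By \eqref{e:central},
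\begin{equation}\label{e:theta}
\kappa(\s)=\kappa(\h\ltimes X)+v\,\kappa(\h\ltimes X,\omega),
\end{equation}
where $\omega$ is the commutator form. Let $R$ be its radical. If $\dim\h\le1$, then the last factor is $\kappa(\h\ltimes R)$. So $\s$ is positive as soon as the dimensions of $X$ and $R$, and the ranks of $\h$ on them, do not depend on $q$.

For $G_2$, the algebra $\h$ acts on $X$ as a Jordan block of size four, and $R=0$. This gives $k(U(q))=q^3+q^2-1+vq$.

\begin{lem}\label{lem:B3}
Every root subalgebra of $\fu(B_3)$ is positive.
\end{lem}

\begin{proof}
Grade by the highest root $\eps_1+\eps_2$. The degree zero part $\h$ has its roots among $\alpha=\eps_1-\eps_2$ and $\beta=\eps_3$. By \eqref{e:theta} and Lemma \ref{lem:two}, it suffices to show that $c_\mu=0$ when $\h_\mu$ has dimension two. Extend $\mu$ by zero on the root vectors outside $R$. A term of $c_\mu$ comes from roots $\eps_2+\gamma$ and $\eps_1-\gamma$ of $X$ such that $\eps_1+\gamma$ and $\eps_1-\gamma+\eps_3$ are roots of $R$. This forces $\gamma=\eps_3$. But then $\eps_1$ and $\eps_1+\eps_3$ are roots of $R$, and $\mu$ vanishes on the latter because $\beta$ fixes $\mu$.
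\end{proof}

We use the following facts about spinors in odd characteristic; see \cite{IG}. The stabilizer in $\mathfrak{so}_7$ of an anisotropic spinor has type $G_2$. There is an equivariant quadratic map $\nu$ from a half-spin module for $D_5$ to the isotropic vectors of the natural module. Its zeros are $0$ and the pure spinors, which form the orbit of a highest weight vector. Over $D_4$ it is $\nu(s,s')=(Q(s),s\cdot s',Q(s'))$, up to constants, where $Q$ denotes the quadratic forms on the two half-spin modules.

Number the weights of the spin module for $B_3$ from $1$ to $8$, in the order
\[
{+}{+}{+},\quad{+}{+}{-},\quad{+}{-}{+},\quad{+}{-}{-},\quad{-}{+}{+},\quad{-}{+}{-},\quad{-}{-}{+},\quad{-}{-}{-}.
\]
For $0\le i\le3$, let $\fk_i\subseteq\fu(B_3)$ be the root subalgebra containing all long positive roots and the short roots $\eps_1,\dots,\eps_i$. Call a $\fk_i$-submodule $S$ \emph{admissible} if it is spanned by weight vectors and, for $i\ge1$, its weights form an initial segment of
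\[
\begin{array}{ll}
1,4,2,\{3,6\},7,5,8&(i=1),\\
1,2,4,\{3,6\},5,7,8&(i=2),\\
1,2,3,\{4,5\},6,7,8&(i=3).
\end{array}
\]
The two entries in braces may come in either order.

\begin{lem}\label{lem:spin}
If $S$ is admissible, then $\fk_i\ltimes S$ is positive.
\end{lem}

\begin{proof}
For $i=0$ we have $\fk_0=\fu_4$, and $S$ is the sum of a submodule of $\F_q^4$ and a submodule of its dual. Apply \eqref{e:anti} and its transpose, together with Lemma \ref{lem:basis}(b).

Let $r_1,\dots,r_5$ be the coordinates of the roots $\eps_1-\eps_2$, $\eps_1-\eps_3$, $\eps_1$, $\eps_1+\eps_3$, $\eps_1+\eps_2$. Let $x,y,s_2,s_3$ be those of $\eps_2+\eps_3$, $\eps_2-\eps_3$, $\eps_2$, $\eps_3$. The stabilizer of $f=(f_k)\in S^*$ is defined by the equations $E_k=0$ for $k\in S$. Up to nonzero constants in each term,
\begin{align*}
E_2&=s_3f_1,&E_6&=s_3f_5+r_1f_4+r_3f_2+r_4f_1,\\
E_3&=yf_2+s_2f_1,&E_7&=yf_6+s_2f_5+r_2f_4+r_3f_3+r_5f_1,\\
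E_4&=s_3f_3+s_2f_2+xf_1,&E_8&=s_3f_7+s_2f_6+xf_5+r_3f_4+r_4f_3+r_5f_2,\\
E_5&=r_1f_3+r_2f_2+r_3f_1.
\end{align*}
The expression $E_k$ is also the first order change in $f_k$ under the group.

\emph{The cases $i=2,3$.} The reflection in $\eps_3$ preserves $\fk_2$. After applying it if necessary, $S$ is a $\fu(B_3)$-submodule, so $U(B_3)$ normalizes $\fk_i$ and $S$. Let $f_m$ be the first nonzero coordinate. The equations show that this group clears all other coordinates, except $f_{9-m}$ when $m\le4$. This divides $S^*$ into sets of size $v^aq^b$, with $b$ at least the codimension of the stabilizer. The stabilizer is a root subalgebra, except possibly when $m\in\{2,3,4\}$ and $f_{9-m}\ne0$.

For $m=2$, the only exception has $i=3$ and $8\in S$. It is a Heisenberg algebra of dimension three times $\F_q$.

For $m=3,4$, let $X$ be the symplectic space with coordinates $x,y,s_2,r_2,r_3,r_4$. The equations $E_7=E_8=0$ define the degree one part $X''$ of the $G_2$ fixing $f$. This space has dimension four and is nondegenerate, as $p\ge5$. Those of $E_7,E_8$ that are present define a space $X'=X''\oplus X'''$, with $X'''\subseteq X''^\perp$. If the stabilizer is not a root subalgebra, then it is $\h\ltimes(X'\oplus\la\theta\ra)$. Here $\h=0$, unless $m=4$ and $i=3$, when $\h$ is the line defined by $E_6$. That line acts on $X''$ and $X''^\perp$ as Jordan blocks of sizes four and two. So \eqref{e:theta} applies.

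\emph{The case $i=1$.} Now $s_2=s_3=0$. If $6\notin S$, apply Lemma \ref{lem:two} with $\h$ spanned by the roots $\eps_2\pm\eps_3$. The same lemma handles the functionals with $f_1=\dots=f_4=0$. For the others, use this $\h$ to arrange that $f_1f_4=f_2f_3=0$, and let $\Sigma$ be the support of $(f_1,\dots,f_4)$. We can also clear $f_6$ if $\Sigma\ne\{3\}$, and $f_5$ if $\Sigma=\{2\}$ or $\{3\}$.

The root $\eps_1$ spans a direct factor of $\fk_1$. So an equation that determines $r_3$ can be used to eliminate it without changing the isomorphism type. If $|\Sigma|=1$ or $7\notin S$, this leaves a root subalgebra. If $|\Sigma|=2$ and $7\in S$, we find the following.
\begin{itemize}
\item $\Sigma=\{1,2\}$: we have $x=y=0$, so the stabilizer is abelian. The remaining equations have rank $2$ if $5\notin S$, and rank $3$ otherwise.
\item $\Sigma=\{1,3\}$: we have $x=r_4=0$, and $E_5,E_7$ determine only the central coordinates $r_3,r_5$.
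\item $\Sigma=\{2,4\}$: we have $y=r_2=0$, and $E_6,E_8$ determine only $r_3,r_5$.
\item $\Sigma=\{3,4\}$: we have $r_1=0$, and $E_7$ eliminates $r_3$. What remains is a Heisenberg algebra of dimension five, in which $E_8$, if present, cuts out a hyperplane containing the centre.
\end{itemize}
In the last three cases the stabilizer is a Heisenberg algebra times an abelian algebra. In every case its type depends only on $\Sigma$ and $S$. The functionals with a given $\Sigma$ number $v^{|\Sigma|}q^b$, with one factor $q$ for each nontrivial equation at least.
\end{proof}

\begin{lem}\label{lem:five}
Let $I\subseteq\Lambda^2\F_q^5$ be a $\fu_5$-submodule spanned by vectors $e_s\wedge e_t$. Then $\fu_5\ltimes I$ is positive.
\end{lem}

\begin{proof}
View $I$ as a set of pairs $s<t$. Each orbit on $I^*$ has a unique monomial representative, whose shape is a partial matching $\sigma$ with arcs in $I$. The stabilizer is defined by $x_{\sigma t,s}=\pm x_{\sigma s,t}$ for $(s,t)\in I$, where missing entries are read as $0$. If no equation has two terms, it is a pattern algebra.

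An equation with two terms needs two arcs, on vertices $a<b<c<d$. For nested arcs, the pair $(b,d)$ gives $x_{ab}=\pm x_{cd}$, and $(c,d)$ gives $x_{ac}=\pm x_{bd}$. For crossing arcs, $(c,d)$ gives $x_{bc}=\pm x_{ad}$. There are no others. So assume that the arcs are nested and $(b,d)\in I$, or that they cross and $(c,d)\in I$.

The entries on $\{a,b,c,d\}$ form an algebra $\g$. It is spanned by its block $\{a,b\}\times\{c,d\}$ and, in the nested case, by $y=e_{ab}\pm e_{cd}$. Let $o$ be the fifth vertex. Its row is free, and $x_{so}=0$ if and only if $\{\sigma s,o\}\in I$.

Suppose first that the row or the column of $o$ is zero, so that the other is an abelian ideal. For crossing arcs, apply Lemma \ref{lem:two} with $\h$ spanned by those of $e_{oa},e_{ob},e_{co},e_{do}$ that are present. For nested arcs, the Borel subgroup of $\mathrm{Sp}_4$ normalizes $\g$ and the ideal. It moves every nonzero functional on the ideal to a coordinate function. The stabilizer is then obtained from $\g$ by setting some entries to zero. So it has an abelian ideal of codimension at most one, and Lemma \ref{lem:two} applies.

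Otherwise $b<o<d$, and the column of $o$ has dimension $m\in\{1,2\}$. If $o>c$, take $\h=\la y,e_{od}\ra$, omitting $y$ for crossing arcs. The other entries form an abelian ideal. On it $e_{od}$ has rank $m$, the elements $y+te_{od}$ have rank $m+1$, and in the nested case the images of $\h$ span a space of dimension $2m$. Lemma \ref{lem:two} applies.

If $o<c$, then the arcs are nested and $(c,d)\notin I$. For $m=1$ we get the transpose of the algebra with $o>c$ and $m=2$. For $m=2$ the stabilizer is $\h\ltimes(\F_q^3\otimes\F_q^2)$, where $\h=\la y,e_{bo},e_{ao}\ra$ is a Heisenberg algebra. On the dual module, the fixed spaces of $e_{ao}$, $e_{bo}$, $y$ and $y+te_{bo}$ (for $t\ne0$) have dimensions $4$, $4$, $3$ and $2$. Each noncentral line has $q$ conjugates. Each of the $q+1$ abelian planes has a fixed space of dimension $2$. So Lemma \ref{lem:count}(a) gives
\[
q^3+(q^2-1)\bigl(q^2+2q+v+v(q+1)\bigr).\qedhere
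\]
\end{proof}

We recall the orbits of the maximal unipotent subgroup of an orthogonal group on its natural module, with weight vectors $e_{\pm j}$ and possibly $e_0$. A nonzero isotropic vector is conjugate to a unique multiple of some $e_{\pm j}$. An anisotropic vector is conjugate to a unique vector $se_{-j}+te_j$ with $st\ne0$, or to a unique multiple of $e_0$.

\subsection*{Type $E_6$}
Here $\fu=\fu(D_5)\ltimes\fa$, where $\fa$ is a half-spin module. We apply Lemma \ref{lem:count}(a). The functional $f=0$ gives $\fu(D_5)$. By the Bruhat decomposition, a pure spinor is conjugate to a unique multiple of a weight vector. Its stabilizer is an algebra $\fu_5\ltimes I$ as in Lemma \ref{lem:five}.

Otherwise we may assume that $\nu(f)$ is a nonzero multiple of a weight vector. The stabilizer of $\nu(f)$ is $\fu(D_4)\ltimes S$, where $S$ is a submodule of the natural module for $D_4$, spanned by weight vectors. The formula for $\nu$ shows that $f$ is an anisotropic vector in a half-spin module for $D_4$, and that $S$ kills $f$.

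After applying triality, $f$ lies in the natural module and $S$ lies in a half-spin module. So we may take $f=se_{-j}+te_j$, and its stabilizer is $\fk_{j-1}\ltimes S$. The weights of $S$ form an initial segment of
\[
{+}{+}{+}{+},\ \ {+}{+}{-}{-},\ \ {+}{-}{+}{-},\ \ \{{+}{-}{-}{+},\,{-}{+}{+}{-}\},\ \ {-}{+}{-}{+},\ \ {-}{-}{+}{+},\ \ {-}{-}{-}{-}.
\]
Deleting the $j$th sign shows that $S$ is admissible, so Lemma \ref{lem:spin} applies.

\subsection*{Type $F_4$}
Here $\fu=\fu(B_3)\ltimes(X\oplus Z)$, where $X$ is the spin module and $Z$ is the natural module. We apply Lemma \ref{lem:count}(b). The form $\omega_f$ is given by Clifford multiplication by $f$. The functional $f=0$ gives $\fk_3\ltimes X$.

If $f$ is anisotropic, then $\omega_f$ is nondegenerate, so only the stabilizer of $f$ in $\fu(B_3)$ matters. For $f=e_0$ this is $\fu_4$. For $f=se_{-j}+te_j$, let $i<k$ be the other two indices. The stabilizer has the shape in \eqref{e:theta}, with $\h$ given by $\eps_i-\eps_k$ and $\theta$ by $\eps_i+\eps_k$. Its middle part is spanned by the root vectors of $\eps_i$ and $\eps_k$, and by one combination of those of $\eps_m\pm\eps_j$ for each $m<j$. The relevant ranks depend only on $j$.

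Finally let $f$ be a nonzero multiple of an isotropic weight vector. Its stabilizer is $\fu(B_2)\ltimes I$, where $I$ is a submodule of the natural module $\la e_1,e_2,e_0,e_{-2},e_{-1}\ra$. The radical $R$ of $\omega_f$ and the quotient $X/R$ are spin modules for $B_2$. The ideal $I$ kills $R$ and maps $X$ into $R$. We apply Lemma \ref{lem:count}(c), using a $B_2$-stable complement to $R$.

The element $0\in R^*$ gives a root subalgebra of $\fu(B_3)$. Any other element of $R^*$ is conjugate to a multiple of a weight vector, of weight $\frac12(s_1\eps_1+s_2\eps_2)$ with $s_1,s_2=\pm1$. Its stabilizer is $\h\ltimes I$, for a root subalgebra $\h\subseteq\fu(B_2)$. The cocycle is a form on $I$ that pairs only the vectors $e,e'$ of weights $-s_1\eps_1$ and $-s_2\eps_2$. It is nonzero exactly when both lie in $I$.

In that case let $R'$ be its radical, and apply Lemma \ref{lem:count}(c) once more. Extend $\mu\in R'^*$ by zero on $e,e'$. Then $c_\mu$ is a multiple of $\mu(xe)\wedge\mu(xe')$, and we claim that it is a coboundary on $\h_\mu$.
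\begin{itemize}
\item If $s_1=-1$, then $e=e_1$ is killed by $\h$.
\item If $(s_1,s_2)=(1,-1)$, then $e'=e_2$, and $\h$ has roots $\eps_1\pm\eps_2$ and $\eps_1$. Either $\mu(e_1)=0$, so that $\mu(xe')=0$, or $\dim\h_\mu=1$.
\item If $(s_1,s_2)=(1,1)$, then $\h=\fu(B_2)$, and $\mu$ is conjugate to a multiple of $e_1^*$, $e_2^*$ or $e_0^*$. In the first two cases one factor vanishes. In the third, $c_\mu$ is a multiple of the coboundary of the coordinate of $\eps_1+\eps_2$.
\end{itemize}
So the term equals $\kappa(\h\ltimes R')$, which is positive by Lemma \ref{lem:B3}.

Together with Lemma \ref{lem:lie}, this completes the proof of Theorem \ref{thm:main}. \hfill$\square$

\medskip

As a check, one can evaluate the sums for $F_4$ formally at $v=1$. The zero, anisotropic and nonzero isotropic functionals $f$ contribute $275$, $53$ and $555$. The total $883$ is the sum of the coefficients of the polynomial for $F_4$ in \cite[Table 1]{GMR1}.

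\end{document}
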